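\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Efficient Learning from Repeated Choices on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rational agents who repeatedly watch their neighbors' choices are known to learn a finite state at a speed that stays bounded as their number grows. We show that this conclusion is reversed when the state is continuous and the terms of choice, such as prices, vary observably. On every strongly connected network, in every equilibrium and for every discount factor, agents who face the same decision problem learn exactly as fast as if all signals were public, even when choices are binary. For agents who face different problems, we find the exact speed on every undirected network: an agent obtains the Fisher information of her connected cluster of responsive agents, and nothing more. If payoffs instead contain hidden logit shocks, $n$ agents are worth at most order $\sqrt n$ under any strategies, and this order is attained.
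\end{abstract}

\maketitle

\section{Introduction}

We ask how much of a society's information is put to use when its members see each other's choices but not each other's evidence. The existing answer is that almost none of it is. Huang, Strack and Tamuz (2024) show that on a strongly connected network the speed of learning of long-lived rational agents is bounded by a constant, however many agents there are. Brandl (2026) shows that even a planner cannot lift all agents above such a bound. These results concern an unknown that takes finitely many values. We show that when the unknown is a quantity, such as the quality of a product, the answer can be the opposite: asymptotically, no information is lost.

Specifically, the state is a point in a convex subset of $\R^d$. Every period each agent gets a private signal and picks one option from a finite menu. Menus change from period to period, for example because prices do. An agent sees what her neighbors chose and what they could have chosen. Agents are Bayesian and may be forward-looking, so they may distort their choices to draw information out of others. With a continuous state, the expected loss in period $t$ is of order $1/t$, and we measure the speed of learning by the reciprocal of the coefficient. By this measure, $n$ identical agents who pool their signals learn $n$ times as fast as one.

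Our main result (Theorem~\ref{thm:main}) is that when agents face the same distribution of menus, every equilibrium on every strongly connected network attains the speed of pooled signals, including the exact constant.

For example, suppose that a product works with an unknown probability $\theta$. Each period, every consumer privately sees the outcome of one trial, and then decides whether to buy a unit, worth $\theta$, at the current market price. The price is uniform on an interval, which can be as short as we like. Place a thousand consumers on a directed cycle, so that each sees only whether one other consumer bought. The ratio between each consumer's loss and the loss she would have if all trials were public tends to one.

The reason is that the last buyer and the last non-buyer never disappear. With finitely many states, beliefs converge exponentially fast, and choices soon stop depending on private signals. With a continuum, a belief is at distance about $1/\sqrt t$ from the truth, and about $\sqrt t$ of the first $t$ prices fall within that distance of it. These periods are a vanishing fraction of the total. Still, they allow a neighbor to follow the belief with an error much smaller than $1/\sqrt t$. Imitation around cycles of the network then forces all beliefs to agree at this scale. A common estimate that none of the agents can improve using her own signals must weight all signals efficiently.

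When agents face different problems, the network matters, and we can say exactly how (Theorem~\ref{thm:cluster}). Call an agent \emph{responsive} at a state if small changes in her belief near that state affect her choices. On an undirected network, each agent behaves asymptotically as if she saw the signals of everyone connected to her by a path of responsive agents, and no other signals. The speed of rational learning is thus determined by a percolation problem.

Finally, we identify an obstacle that does survive in the continuum: payoffs that neighbors cannot see (Theorem~\ref{thm:hidden}). With hidden logit shocks, the average loss of $n$ agents is at least of order $1/\sqrt n$ times the autarky loss, on every network and under all strategies. This bound holds at every horizon, and its order is attained in equilibrium. Even here the speed is unbounded: on the complete network it is at least of order $n^{1/3}$.

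\subsection*{Related Literature}
Our starting point is Huang, Strack and Tamuz (2024), who extend the bound of Harel, Mossel, Strack and Tamuz (2021) from myopic agents on the complete network to strategic agents on general networks. Besides Brandl (2026), the closest recent papers are Liu (2026) and Rospuskova (2026). Liu shows that on the complete network equilibrium learning is strictly faster than autarky, and computes the rate for symmetric binary signals. Rospuskova proves a strict gain for myopic agents with symmetric signals on directed networks. In all of these papers there are finitely many states and the gain is bounded. We keep the recurring signals, finite action sets, strategic agents and general networks of Huang, Strack and Tamuz. We change the state space and let payoffs vary over time. Our Lemma~\ref{lem:myopic} is a counterpart of their lemma on myopic behavior, and Lemma~\ref{lem:imitation} is a quantitative form of the imitation principle that they and Gale and Kariv (2003) use.

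Efficient aggregation is known when Gaussian agents receive one signal and announce their posterior means (DeMarzo, Vayanos and Zwiebel, 2003; Mossel, Olsman and Tamuz, 2016). Our last step, from agreement to efficiency, is an asymptotic version of the projection argument behind these results. See also Borkar and Varaiya (1982), DeMarzo and Skiadas (1999) and Deshpande, Mossel and Sohn (2022) on agreement and its consequences. In our setting beliefs are never announced, agreement is never exact, new signals keep arriving, and agents are strategic. Efficient distributed estimators have also been designed (Kar, Moura and Poor, 2013), but there agents exchange real numbers and follow a prescribed protocol.

In sequential models, it is known that herding can be undone by responsive actions (Lee, 1993; Ali, 2018), prices (Avery and Zemsky, 1998) or diverse tastes (Goeree, Palfrey and Rogers, 2006). Those results concern whether learning occurs. Even fully revealing actions need not make sequential learning efficient on a network (Dasaratha and He, 2019). The exponent $1/3$ in Theorem~\ref{thm:hidden} has the same origin as in Vives (1993), and the network that attains $\sqrt n$ uses the ``guinea pigs'' of Sgroi (2002).

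Our tools include stochastic approximation (Robbins and Monro, 1951), the integration by parts behind the van Trees inequality (Gill and Levit, 1995), and the entropy representation of logit choice (Hofbauer and Sandholm, 2002). The idea of bounding what a transcript reveals about a parameter by what it reveals about the data comes from distributed estimation (Braverman et al., 2016; Barnes and \"Ozg\"ur, 2021).

\section{Model}

The agents are $N=\{1,\dots,n\}$ and the periods are $t=1,2,\dots$. The state $\theta$ lies in a compact convex set $\Theta\subset\R^d$ with nonempty interior. Its prior density $\pi$ is positive and continuously differentiable.

\subsection{Menus and Utility}
There is a finite set $A$ of options. In period $t$ agent $i$ draws a \emph{menu}, which assigns to each option $a$ a vector of characteristics $x^i_t(a)\in\R^d$ and a cost $c^i_t(a)\in\R$. Her flow utility from choosing $a$ is
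\[
u^i_t(a,\theta)=x^i_t(a)\cdot\theta-c^i_t(a).
\]
Characteristics are bounded and costs are integrable. Menus are i.i.d.\ over time and may be arbitrarily correlated across agents. Let $b^i_t(m)$ be the option that maximizes $u^i_t(\cdot,m)$, with ties broken in a fixed order, and let
\[
\Phi_i(m)=\E\big[\max_a u^i_t(a,m)\big].
\]

\begin{assumption}\label{as:margin}
There is a constant $K$ such that for all $i$, $m\in\Theta$ and $\eps>0$, the probability that the best option at $m$ beats the second best by at most $\eps$ is at most $K\eps$.
\end{assumption}

Agent $i$ is \emph{responsive} at $\theta$ if $\Phi_i$ is twice continuously differentiable near $\theta$, with positive definite Hessian $H_i(\theta)$. She is \emph{inert} at $\theta$ if, for some $\eps>0$, her best option at $\theta$ almost surely beats every other by at least $\eps$. In that case $\Phi_i$ is affine near $\theta$ and $H_i(\theta)=0$.

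\begin{assumption}\label{as:regular}
At almost every state, each agent is either responsive or inert.
\end{assumption}

The leading example is a purchase decision with $d=1$. Buying yields $\theta-c^i_t$ and not buying yields zero. The price has a bounded density $f_i$, which is continuous and positive on an open interval and zero elsewhere. Both assumptions hold, and $H_i=f_i$. The agent is responsive inside her price range and inert outside its closure.

\subsection{Agents' Information}
In each period agent $i$ receives a signal $s^i_t$ from a finite set. Given $\theta$, signals are independent across agents and periods, and $s^i_t$ has distribution $\mu_i^\theta$. The probabilities $\mu^\theta_i(s)$ are positive and three times continuously differentiable in $\theta$, and the map $\theta\mapsto\mu^\theta_i$ is injective. The score is $\ell_i(s,\theta)=\nabla_\theta\log\mu_i^\theta(s)$. We assume that its covariance matrix, the Fisher information $I_i(\theta)$, is positive definite on $\Theta$. For $C\subseteq N$ we write $I_C=\sum_{j\in C}I_j$.

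Agent $i$ observes a set of neighbors $N_i\ni i$. The network is \emph{strongly connected} if a chain of observations leads from each agent to each other agent. It is \emph{undirected} if $j\in N_i$ implies $i\in N_j$. Before choosing her action $a^i_t$, agent $i$ sees her current signal and menu. After the period she sees, for each $j\in N_i$, the action $a^j_t$, the characteristics $x^j_t$ and a \emph{proxy} $\bar c^j_t$ for the costs. Flow utilities are not observed. The menus and proxies of a period are jointly independent of the state, the signals, and those of other periods.

The main case is $\bar c=c$, in which costs are seen exactly. More generally, let $\bar b^j_t(m)$ be the best option at $m$ when proxies replace costs, and let
\[
\nu_t=\sup_{\tau\ge t}\ \sup_{j\in N,\,m\in\Theta}\Prob\big[\bar b^j_\tau(m)\ne b^j_\tau(m)\big].
\]
We say that menus are \emph{transparent} if $\nu_t\to0$.

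\subsection{Strategies and Equilibrium}
A strategy maps what an agent has seen, together with independent private randomization, into actions. Agents discount by $\delta\in[0,1)$. For $\delta>0$, an equilibrium is a Nash equilibrium. For $\delta=0$, it is a profile in which every action maximizes the current expected utility.\footnote{For $\delta=0$ an equilibrium is constructed period by period. For $\delta>0$ we do not address existence in general. The compactness argument of Milgrom and Weber (1985) applies when menus are independent across agents and what neighbors see takes finitely many values in each period. This is compatible with transparency: in the purchase example, let neighbors see period-$t$ prices rounded to multiples of $1/t$. Our proofs use equilibrium only through Lemma~\ref{lem:myopic}, which myopic play also satisfies.}

\subsection{Speed of Learning}
The \emph{loss} of agent $i$ in period $t$ and her \emph{speed of learning} are
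\[
L^i_t=\E\big[\max_a u^i_t(a,\theta)-u^i_t(a^i_t,\theta)\big],\qquad r_i=\liminf_{t\to\infty}\frac1{tL^i_t}.
\]
Losses of order $1/t$ are not summable. Hence, unlike an exponential rate, the limit of $tL^i_t$ determines the total loss over a long horizon to first order.

\section{The Public Signals Benchmark}

Suppose that agent $i$ sees the signals of a set $C$ of agents and nothing else. Her posterior mean then has an error with covariance approximately $(tI_C)^{-1}$, and her loss is approximately quadratic in the error. Thus $tL^i_t$ tends to $\frac12\E[\tr(H_iI_C^{-1})]$, where the matrices are evaluated at $\theta$. This classical fact is also the one-agent case of Theorem~\ref{thm:main}. Autarky is $C=\{i\}$, and public signals are $C=N$. With identical signal distributions $I_N=nI_i$, so public signals multiply the speed by $n$. No network and no strategies can do better.

\section{Results}

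\begin{theorem}\label{thm:main}
Suppose that menus are transparent, the network is strongly connected, and all agents are responsive at the same set of states. Then for every $\delta\in[0,1)$, in every equilibrium and for every agent $i$,
\[
\lim_{t\to\infty}tL^i_t=\tfrac12\,\E\big[\tr(H_iI_N^{-1})\big].
\]
\end{theorem}

The condition on responsiveness holds whenever agents have the same distribution of menus. Their signal distributions may differ. The theorem says that choices are asymptotically as good as signals, although no agent cares about informing others and no agent sees the whole network's behavior. Appendix~\ref{app:unknown} shows that on undirected networks agents need not even know the network.

\subsection{Heterogeneous Agents and General Networks}
Fix a state $\theta$ at which $i$ is responsive, and delete from the network all agents who are not responsive at $\theta$. Let $R_i(\theta)$ be the set of remaining agents whom $i$ observes directly or through a chain of remaining agents. Let $C_i(\theta)\subseteq R_i(\theta)$ be the strongly connected component of $i$ among them. If $i$ is not responsive at $\theta$, set both equal to $\{i\}$.

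\begin{theorem}\label{thm:cluster}
Suppose that menus are transparent. On every network, for every $\delta\in[0,1)$, in every equilibrium and for every agent $i$,
\[
\tfrac12\E\big[\tr(H_iI_{R_i(\theta)}^{-1})\big]\le\liminf_{t\to\infty}tL^i_t\le\limsup_{t\to\infty}tL^i_t\le\tfrac12\E\big[\tr(H_iI_{C_i(\theta)}^{-1})\big].
\]
In particular, on every undirected network $R_i=C_i$ and
\[
\lim_{t\to\infty}tL^i_t=\tfrac12\,\E\big[\tr(H_iI_{C_i(\theta)}^{-1})\big].
\]
\end{theorem}

An inert agent neither contributes her own information nor relays that of others. Consider three identical consumers on an undirected line, where the outer two share a price range and the middle one has a range separated from theirs. All three learn at exactly the autarky speed. A link between the outer two doubles their speed.

For a second illustration, take a large square grid of $n$ agents with identical signal distributions. Let their commonly known price ranges be drawn independently, so that each is responsive at $\theta$ with probability $p$. The number of agents whose information $i$ obtains in state $\theta$ is the size of her cluster in site percolation. Below the critical probability its mean is bounded in $n$. Above it, a positive fraction of the agents obtain a positive fraction of all information (Grimmett, 1999).

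\subsection{Finite Horizons and Imperfectly Observed Menus}
The proof is quantitative. Let $m^i_t$ be $i$'s posterior mean in period $t$. For statements that are uniform in $n$, the agents' signal and menu distributions are taken from a fixed finite list.

\begin{proposition}\label{prop:finite}
Suppose that the network is strongly connected and each $\Phi_i$ is strongly convex on $\Theta$. Then in every equilibrium, for all $i$ and $t$,
\[
t\,\E|m^i_t-\theta|^2\le\E\big[\tr I_N^{-1}\big]+Kn\Big(t^{-1/12}+\nu_{\lceil\sqrt t\rceil}^{1/6}\Big).
\]
The constant $K$ depends on $\delta$, the prior and the list, but not on $n$, the network, the proxies or the equilibrium.
\end{proposition}

We have not optimized the exponents. With exactly observed menus, beliefs are nearly efficient after a number of periods polynomial in $n$, on every such network. Small errors in observing menus have a small effect.

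\section{Analysis}

Throughout, $K$ and $\kappa$ are positive constants whose values may change from line to line. They depend on $\delta$, the prior, the list of distributions, and the test pair defined below. They do not depend on $t$, $n$, the network or the equilibrium. We write $\|\cdot\|_p$ for the $L^p$ norm and $\preceq$ for the order on symmetric matrices.

\subsection{Agents' Beliefs}
Let $\F^i_t$ be $i$'s information in period $t$ after she sees her signal and before she sees her menu. Her posterior mean, error and posterior variance are
\[
m^i_t=\E[\theta\mid\F^i_t],\qquad \eta^i_t=m^i_t-\theta,\qquad V^i_t=\E\big[|\eta^i_t|^2\mid\F^i_t\big].
\]
Seeing the menu does not change them. Her own signals already give her the following accuracy.

\begin{lemma}\label{lem:moments}
Under any strategies and for every $p\ge1$, $\|\eta^i_t\|_p\le K_pt^{-1/2}$ and $\|V^i_t\|_p\le K_p/t$.
\end{lemma}

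\subsection{Agents' Behavior}
By Assumption~\ref{as:margin}, $\Phi_i$ is differentiable at each $m\in\Theta$, with $\nabla\Phi_i(m)=\E[x^i_t(b^i_t(m))]$. If $b^i_t(m)\ne b^i_t(h)$, then the margin at $m$ is at most $K|m-h|$. Hence
\begin{equation}\label{eq:switch}
\Prob[b^i_t(m)\ne b^i_t(h)]\le K|m-h|,
\end{equation}
and $\nabla\Phi_i$ is Lipschitz on $\Theta$. The expected loss from acting on $m$ in state $\theta$ is
\[
D_i(\theta,m)=\Phi_i(\theta)-\Phi_i(m)-\nabla\Phi_i(m)\cdot(\theta-m)\le K|\theta-m|^2.
\]

Strategic agents may never become exactly myopic. However, the most they can gain by experimenting is of order $1/t$, which is negligible at the scale $1/\sqrt t$ of their errors.

\begin{lemma}\label{lem:myopic}
In any equilibrium, almost surely,
\[
u^i_t(b^i_t(m^i_t),m^i_t)-u^i_t(a^i_t,m^i_t)\le KV^i_t
\quad\text{and}\quad
\Prob[a^i_t\ne b^i_t(m^i_t)\mid\F^i_t]\le KV^i_t.
\]
Moreover, $0\le L^i_t-\E[D_i(\theta,m^i_t)]\le K/t^2$.
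\end{lemma}

\subsection{Imitation}
Since responsiveness depends on the state, we localize. A \emph{test pair} $(U,\psi)$ is a compact convex set $U\subseteq\Theta$ and a smooth function $\psi\colon\Theta\to[0,1]$ whose support is at positive distance from $\Theta\setminus U$. We allow $U=\Theta$ and $\psi\equiv1$. For random vectors $X,Y$ let
\[
[X,Y]=\E[\psi(\theta)XY^\top],\qquad\|X\|_\psi^2=\tr[X,X].
\]
Agent $j$ is \emph{responsive on $U$} if $(\nabla\Phi_j(m)-\nabla\Phi_j(h))\cdot(m-h)\ge\kappa|m-h|^2$ for all $m,h\in U$. She is \emph{inert on $U$} if for some $\eps>0$, almost surely, a single option in her menu beats all others by $\eps$ at every point of $U$. Finally, let
\[
\eps_T=T^{-1/4}+\nu_{\lceil\sqrt T\rceil}^{1/2}.
\]

\begin{lemma}\label{lem:imitation}
Fix an equilibrium, a test pair and $T$, and let $j$ be responsive on $U$. There are numbers $\beta^j_t\ge0$ with $\sum_{T/2\le t\le T}\beta^j_t\le K\eps_T$ such that, for every $i$ who observes $j$ and every $t\in[T/2,T]$,
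\[
\|\eta^i_t\|_\psi^2+\tfrac12\|m^i_t-m^j_t\|_\psi^2\le\|\eta^j_t\|_\psi^2+\beta^j_t .
\]
\end{lemma}

So $i$ does almost as well as $j$, and does strictly better to the extent that she disagrees with $j$. With transparent menus $\beta^j_t$ is $o(1/T)$ on average. To prove the lemma we give $i$ a simple rule for following $j$'s belief. She keeps a guess, predicts $j$'s choice from it, and corrects the guess whenever the prediction fails. When the guess is good, failures are rare, so the corrections add little noise. This is where transparency is used.

\subsection{Agreement and Aggregation}
Let $S^j_t(m)=\sum_{\tau\le t}\ell_j(s^j_\tau,m)$. For a set $C$ of agents, let
\[
\xi^C_t=\frac1t\,I_C(\theta)^{-1}\sum_{j\in C}S^j_t(\theta).
\]
This is the first-order error of an efficient estimator based on the signals of $C$. It has mean zero given $\theta$, and $t[\xi^C_t,\xi^C_t]=\E[\psi I_C^{-1}]$.

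\begin{lemma}\label{lem:upper}
Let $C$ be a set of agents who are responsive on $U$ and form a strongly connected subnetwork. In any equilibrium, for all $i\in C$ and all $T$,
\[
T[\eta^i_T,\eta^i_T]\preceq\E[\psi I_C^{-1}]+Kn\eps_T^{1/3}\,\Id .
\]
If $C=\{i\}$, this holds without responsiveness and with $T^{-1/4}$ in place of $\eps_T$.
\end{lemma}

The last lemma shows that inert agents block information.

\begin{lemma}\label{lem:lower}
Let $\psi$ be supported in the interior of $\Theta$. Let $R$ be a set of agents such that everyone outside $R$ who is observed by a member of $R$ is inert on $U$. In any equilibrium, for all $i\in R$,
\[
t[\eta^i_t,\xi^R_t]\to\E[\psi I_R^{-1}],\qquad\text{and hence}\qquad t[\eta^i_t,\eta^i_t]\succeq\E[\psi I_R^{-1}]-o(1)\,\Id .
\]
\end{lemma}

\subsection{Proof sketch for Theorem~\ref{thm:main}}
Add up Lemma~\ref{lem:imitation} around a cycle. The squared errors cancel, so all agents have nearly the same error $\eta$. A Bayesian's error is orthogonal to everything she knows. In particular, $\eta$ is nearly orthogonal to $j$'s score evaluated at her own estimate, which is about $S^j_t(\theta)-tI_j\eta$. Summing over $j$ shows that $\eta$ is nearly orthogonal to $\xi^N_t-\eta$. By Pythagoras, $\eta$ is no larger than the efficient error $\xi^N_t$. Lemma~\ref{lem:myopic} converts errors into losses.

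\section{Hidden Payoffs}

We now suppose that a fixed part of the cost is private:
\[
c^i_t(a)=\bar c^i_t(a)-\sigma\zeta^i_t(a).
\]
Here $\sigma>0$, and the $\zeta^i_t(a)$ are standard Gumbel variables, centered to have mean zero and independent of each other and of everything else. The observed parts $(x^i_t,\bar c^i_t)$ are bounded, and i.i.d.\ across agents and periods. They may be constant. Agents have identical signal distributions. We assume that no nonzero vector is almost surely orthogonal to all the differences $x^i_t(a)-x^i_t(a')$. Then Assumption~\ref{as:margin} holds, and
\[
\Phi(m)=\sigma\,\E\Big[\log\sum_a e^{(x(a)\cdot m-\bar c(a))/\sigma}\Big]
\]
is smooth and strongly convex on $\Theta$. Everyone is responsive everywhere, but menus are not transparent.

\begin{theorem}\label{thm:hidden}
With hidden shocks, there are constants $\kappa,K>0$, independent of $n$, such that:
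\begin{enumerate}
\item[(i)] On every network, under every strategy profile and for every $T$,
\[
\frac1n\sum_{i\in N}\sum_{t\le T}L^i_t\ge\frac{\kappa}{\sqrt n}\sum_{t\le T}\frac1t .
\]
In particular $\min_ir_i\le K\sqrt n$.
\item[(ii)] For every $n$ there is a network on which every equilibrium satisfies
\[
\limsup_{t\to\infty}\frac tn\sum_{i\in N}L^i_t\le\frac K{\sqrt n}.
\]
\item[(iii)] On the complete network, $r_i\ge\kappa n^{1/3}$ for every $i$ in every equilibrium.
\end{enumerate}
\end{theorem}

Part (i) rests on a simple trade-off. Behind the cover of her shocks, an agent reveals information about her signals only to the extent that she incurs losses. If each agent loses $\lambda/t$ in period $t$, then all actions together carry Fisher information at most of order $n\lambda t$. An agent with that much information loses at least of order $1/(n\lambda t)$. So $\lambda$ is at least of order $1/\sqrt n$.

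The constant in (i) does not depend on $\delta$. Summation by parts therefore bounds welfare at every level of patience: the average of $(1-\delta)\sum_t\delta^{t-1}L^i_t$ is at least $\kappa(1-\delta)\log\frac1{1-\delta}\big/\sqrt n$. The network in (ii) is not strongly connected. It consists of about $\sqrt n$ agents who observe no one else and are observed by all the rest.

\section{Conclusion}

The bounded speed of social learning is not a consequence of coarse actions, sparse networks or strategic behavior. We have kept all three and obtained full efficiency. With a continuous state, what matters is whether neighbors face marginal decisions, and whether the terms of those decisions can be seen.

Several questions remain open. Assumption~\ref{as:margin} excludes a fixed menu with no shocks and an indifference point in $\Theta$. Theorem~\ref{thm:main} covers arbitrarily small observable price variation around such a menu, but not the menu itself. Theorems~\ref{thm:main} and~\ref{thm:cluster} hold the discount factor fixed as time grows, and do not describe welfare as $\delta\to1$. On directed networks the two bounds in Theorem~\ref{thm:cluster} can differ. With hidden shocks on the complete network, we place the speed of the slowest agent between $n^{1/3}$ and $\sqrt n$. We conjecture that $n^{1/3}$ is the correct order, but have not proved it.

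\appendix
\section{Proofs}

We use two calculus facts. First, let $m$ be a $\Theta$-valued random vector with $\|m-\theta\|_4\le Kt^{-1/2}$. Given $\theta$, the matrix $\nabla S^j_t(\theta)/t$ is an average of $t$ bounded i.i.d.\ matrices with mean $-I_j(\theta)$. The second derivatives of $\ell_j$ are bounded. So Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\Big\|\tfrac1tS^j_t(m)-\tfrac1tS^j_t(\theta)+I_j(\theta)(m-\theta)\Big\|_2\le\frac Kt,
\qquad
\Big\|\tfrac1tS^j_t(m)\Big\|_2\le\frac K{\sqrt t}.
\end{equation}

Second, let $m$ be a $\Theta$-valued function of finitely many signals and of variables that are independent of the state and the signals. Let $S$ be the sum of the scores of those signals at $\theta$. Let $B$ be a continuously differentiable symmetric matrix function supported in the interior of $\Theta$, and let $w=\pi^{-1}\operatorname{div}(\pi B)$. The gradient of the likelihood of the signals is the likelihood times $S$. Integrating by parts in $\theta$ therefore gives
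\begin{equation}\label{eq:parts}
\E\big[(m-\theta)(B(\theta)S+w(\theta))^\top\big]=\E[B(\theta)].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The map $\theta\mapsto\mu_i^\theta$ is injective and has an injective derivative on a compact convex set. So $|\mu_i^\theta-\mu_i^{\theta'}|\ge\kappa|\theta-\theta'|$. Let $\hat\mu$ be the empirical distribution of $i$'s first $t$ signals, and let $\hat\theta\in\Theta$ minimize $|\hat\mu-\mu_i^{\hat\theta}|$. Then $|\hat\theta-\theta|\le2|\hat\mu-\mu_i^\theta|/\kappa$, and Hoeffding's inequality gives $\|\hat\theta-\theta\|_p\le K_pt^{-1/2}$. Since
\[
\eta^i_t=\E[\theta-\hat\theta\mid\F^i_t]+(\hat\theta-\theta),
\]
we have $\|\eta^i_t\|_p\le2\|\hat\theta-\theta\|_p$. Finally, $\|V^i_t\|_p\le\|\eta^i_t\|_{2p}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:myopic}]
We drop the index $i$. Let $\Delta=u_t(b_t(m_t),m_t)-u_t(a_t,m_t)\ge0$. If $\delta=0$ then $\Delta=0$. Otherwise, condition on everything the agent knows when she acts in period $t$, including her randomization. Consider the deviation that plays $b_\tau(m_t)$ in all periods $\tau\ge t$. It gains $\Delta$ in period $t$. Future menus are independent of the state and of the past, so in each later period its conditional expected loss is $\E[D(\theta,m_t)\mid\F_t]\le KV_t$. The losses under the equilibrium strategy are nonnegative. Thus $\Delta\le\frac{\delta}{1-\delta}KV_t$ almost surely, since otherwise deviating on the event where this fails would be profitable.

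It follows that $a_t\neq b_t(m_t)$ only if the margin at $m_t$ is at most $KV_t$. The menu is independent of $\F_t$, so Assumption~\ref{as:margin} gives the second claim. Utility is affine in $\theta$, so $L_t=\E[D(\theta,m_t)]+\E[\Delta]$. By the first two claims and Lemma~\ref{lem:moments}, $\E[\Delta]\le K\E[V_t^2]\le K/t^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:imitation}]
Let $\kappa\le1$ be $j$'s responsiveness constant on $U$. It is fixed throughout this proof. Let $\lambda=1/\eps_T$. If $\kappa\lambda<6$, then by Lemma~\ref{lem:moments} we can take $\beta^j_t=K/T$. So assume that $\kappa\lambda\ge6$. Let $t_0=\lceil\sqrt T\rceil$ and $\nu=\nu_{t_0}$. Then $1\le\lambda\le T^{1/4}$, $\lambda^2\nu\le1$ and $t_0\le T/2$.

\emph{Step 1: following $j$'s belief.} In this step we drop the index $j$. For fixed $h$, let $y_\tau(h)=\E[x_\tau(b_\tau(h))\mid x_\tau,\bar c_\tau]$. Start from any fixed $h_{t_0}\in U$ and define
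\[
g_\tau=x_\tau(a_\tau)-y_\tau(h_\tau),\qquad h_{\tau+1}=\Pi_U(h_\tau+\alpha_\tau g_\tau),\qquad\alpha_\tau=\lambda/\tau,
\]
where $\Pi_U$ is the projection onto $U$. Both $j$ and every agent who observes $j$ know $h_\tau$ at the start of period $\tau$. Let $z_\tau=|h_\tau-m_\tau|$. By Lemma~\ref{lem:myopic},
\[
\big|\E[g_\tau\mid\F_\tau]-\nabla\Phi(m_\tau)+\nabla\Phi(h_\tau)\big|\le KV_\tau .
\]
To bound the second moment, write $g_\tau$ as the sum of
\[
x_\tau(a_\tau)-x_\tau(b_\tau(m_\tau)),\qquad x_\tau(b_\tau(m_\tau))-x_\tau(b_\tau(h_\tau)),\qquad x_\tau(b_\tau(h_\tau))-y_\tau(h_\tau).
\]
Their conditional second moments are at most $KV_\tau$, $Kz_\tau$ and $K\nu$. The first bound is Lemma~\ref{lem:myopic} and the second is \eqref{eq:switch}. The third holds because $y_\tau(h)$ predicts $x_\tau(b_\tau(h))$ at least as well as $x_\tau(\bar b_\tau(h))$ does.

When $m_\tau\in U$, projection does not increase the distance to $m_\tau$. Hence
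\begin{align*}
\E\big[|h_{\tau+1}-m_\tau|^2\mid\F_\tau\big]
&\le(1-2\kappa\alpha_\tau)z_\tau^2+K\alpha_\tau z_\tau V_\tau+K\alpha_\tau^2(V_\tau+z_\tau+\nu)\\
&\le(1-\kappa\alpha_\tau)z_\tau^2+K(\alpha_\tau V_\tau^2+\alpha_\tau^3+\alpha_\tau^2\nu),
\end{align*}
where the second line uses the inequality between arithmetic and geometric means.

Let $E_\tau$ be the event that $m_{t_0},\dots,m_\tau$ all lie in $U$. Let $e_\tau=\E[z_\tau^2 1_{E_\tau}]$ and $v_\tau=\E|m_{\tau+1}-m_\tau|^2$. Given what $j$ knows when she acts in period $\tau$, the guess $h_{\tau+1}$ is determined and $m_{\tau+1}-m_\tau$ has mean zero. Since $E_{\tau+1}\subseteq E_\tau$ and $\E[V_\tau^2]\le K/\tau^2$,
\[
e_{\tau+1}\le\Big(1-\frac{\kappa\lambda}\tau\Big)e_\tau+K\Big(\frac{\lambda^3}{\tau^3}+\frac1{\tau^2}\Big)+v_\tau .
\]
Because $\kappa\lambda\ge6$, we have $(\tau+1)^2(1-\kappa\lambda/\tau)\le\tau^2-\kappa\lambda\tau/2$. Multiplying by $(\tau+1)^2$ and summing gives
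\[
\frac{\kappa\lambda}2\sum_{\tau=t_0}^T\tau e_\tau\le Kt_0^2+K(\lambda^3\log T+T)+4\sum_{\tau\le T}\tau^2v_\tau .
\]
Martingale increments are orthogonal, so $\sum_{\tau\ge k}v_\tau\le\E|\eta_k|^2\le K/k$. Hence $\sum_{\tau\le T}\tau^2v_\tau\le\sum_{k\le T}(2k-1)K/k\le KT$. The whole right side is thus at most $KT$, and
\begin{equation}\label{eq:track}
\sum_{T/2\le t\le T}e_t\le K/\lambda=K\eps_T .
\end{equation}

\emph{Step 2: comparing $i$ and $j$.} Let $\rho>0$ be at most the distance from $\supp\psi$ to $\Theta\setminus U$. Let $\mathcal B$ be the event that $|\eta^k_\tau|\ge\rho/2$ for some $k\in\{i,j\}$ and $\tau\ge t_0$. Lemma~\ref{lem:moments} with $p=14$ gives $\Prob[\mathcal B]\le KT^{-3}$. Fix $t\in[T/2,T]$ and $k\in\{i,j\}$. Outside $\mathcal B$, if either $\theta$ or $m^k_t$ lies in $\supp\psi$, then $E_t$ occurs. In particular,
\begin{equation}\label{eq:track2}
\|h_t-m^j_t\|_\psi^2\le e_t+KT^{-3}.
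\end{equation}
Agent $k$ knows $\psi(m^k_t)(h_t-m^k_t)$, and $\E[\eta^k_t\mid\F^k_t]=0$. Therefore
\begin{align*}
\big|\E[\psi(\theta)\,\eta^k_t\cdot(h_t-m^k_t)]\big|
&=\big|\E[(\psi(\theta)-\psi(m^k_t))\,\eta^k_t\cdot(h_t-m^k_t)]\big|\\
&\le K\E\big[|\eta^k_t|^2\,(z_t+|m^j_t-m^k_t|)\,1_{E_t}\big]+KT^{-3}\\
&\le KT^{-1}(\sqrt{e_t}+T^{-1/2})+KT^{-3}\le K(e_t+T^{-3/2}).
\end{align*}
Now expand $\|h_t-\theta\|_\psi^2$ using $h_t-\theta=\eta^k_t+(h_t-m^k_t)$, once with $k=i$ and once with $k=j$. This gives
\[
\|\eta^i_t\|_\psi^2+\|h_t-m^i_t\|_\psi^2\le\|\eta^j_t\|_\psi^2+\|h_t-m^j_t\|_\psi^2+K(e_t+T^{-3/2}).
\]
Also $\frac12\|m^i_t-m^j_t\|_\psi^2\le\|h_t-m^i_t\|_\psi^2+\|h_t-m^j_t\|_\psi^2$. By \eqref{eq:track2}, the inequality of the lemma holds with $\beta^j_t=K(e_t+T^{-3/2})$. By \eqref{eq:track}, these numbers sum to at most $K\eps_T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
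Let $\gamma=\eps_T^{1/3}$, so that $\gamma\ge T^{-1/12}$. If $\gamma>1/2$, the claim follows from Lemma~\ref{lem:moments}. So assume that $\gamma\le1/2$.

\emph{Step 1: agreement.} Let $\beta_t=\sum_{j\in C}\beta^j_t$. The interval $[(1-\gamma)T,T]$ contains at least $\gamma T$ integers. By Lemma~\ref{lem:imitation}, one of them satisfies $\beta_t\le Kn\gamma^2/T$. Fix this $t$, and drop it from the notation.

For $j\in C$, take a simple path in $C$ from $i$ to $j$ and a simple path back, and add the inequalities of Lemma~\ref{lem:imitation} along their links. The terms $\|\eta^k\|_\psi^2$ cancel, and each $\beta^k_t$ appears at most twice. So the sum of $\|m^k-m^l\|_\psi^2$ over the links is at most $4\beta_t$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:agree}
\|\eta^i-\eta^j\|_\psi\le\sqrt{4n\beta_t}\le Kn\gamma T^{-1/2}\qquad\text{for all }j\in C.
\end{equation}
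If $C=\{i\}$, then \eqref{eq:agree} is trivial for any $\gamma$, and we take $\gamma=T^{-1/12}$.

\emph{Step 2: aggregation.} The matrix function $\psi I_C^{-1}$ has norm and Lipschitz constant at most $K/|C|$. The vector $G^j=S^j_t(m^j)/t$ is known to $j$. So the matrix $[\eta^j,I_C^{-1}G^j]$ would vanish if $\psi I_C^{-1}$ were evaluated at $m^j$ instead of $\theta$. Its norm is therefore at most $K|C|^{-1}\|\eta^j\|_4^2\|G^j\|_2\le K|C|^{-1}T^{-3/2}$. Writing $Z^j=S^j_t(\theta)/t$ and using \eqref{eq:taylor},
\[
\big|[\eta^j,\,I_C^{-1}(Z^j-I_j\eta^j)]\big|\le K|C|^{-1}T^{-3/2}.
\]
By \eqref{eq:agree}, replacing both occurrences of $\eta^j$ by $\eta^i$ changes this matrix by at most $K|C|^{-1}n\gamma/T$. Summing over $j\in C$,
\[
\big|[\eta^i,\xi^C-\eta^i]\big|\le Kn\gamma/T .
\]
Expand $[\xi^C,\xi^C]$ using $\xi^C=\eta^i+(\xi^C-\eta^i)$, and drop the positive semidefinite term $[\xi^C-\eta^i,\xi^C-\eta^i]$. We obtain
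\[
[\eta^i_t,\eta^i_t]\preceq\frac1t\,\E[\psi I_C^{-1}]+\frac{Kn\gamma}T\,\Id .
\]

\emph{Step 3: from $t$ to $T$.} Agent $i$ knows $m^i_t-m^i_T$ in period $T$. Replacing $\psi(\theta)$ by $\psi(m^i_T)$ as above gives $|[\eta^i_T,m^i_t-m^i_T]|\le KT^{-3/2}$. Since $\eta^i_t=\eta^i_T+(m^i_t-m^i_T)$, it follows that
\[
[\eta^i_T,\eta^i_T]\preceq[\eta^i_t,\eta^i_t]+KT^{-3/2}\,\Id.
\]
The lemma follows because $T/t\le1+2\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
In this proof $n$ is fixed. Let $J$ be the set of agents outside $R$ who are observed by a member of $R$. For $k\in J$, let $a^{k,*}_\tau$ be the option that is best throughout $U$. It depends only on $k$'s menu. Let $t_1=\lceil\sqrt t\rceil$.

Define a modified play using the same signals, menus, proxies and randomization. It is the original play through period $t_1$. Afterwards the members of $R$ follow their strategies, and each $k\in J$ plays $a^{k,*}_\tau$. Agent $i$'s posterior mean is a function of her history. Extend it to all histories with values in $\Theta$, and let $\tilde m$ be its value in period $t$ of the modified play. The only signals on which $\tilde m$ depends are those of $R$ through period $t$ and those of the other agents through period $t_1$.

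Let $\rho$ be as in the proof of Lemma~\ref{lem:imitation}, and let $\eps$ be the smallest margin of the agents in $J$. If $\theta\in\supp\psi$, $|\eta^k_\tau|<\rho$ and $KV^k_\tau<\eps$, then Lemma~\ref{lem:myopic} shows that $k$ plays $a^{k,*}_\tau$ in the original play. By Lemma~\ref{lem:moments} with $p=14$,
\[
\Prob[\tilde m\ne m^i_t,\ \theta\in\supp\psi]=O\Big(\sum_{\tau>t_1}\tau^{-7}\Big)=O(t^{-3}).
\]

Apply \eqref{eq:parts} to $\tilde m$, with $B=\psi I_R^{-1}$ and
\[
S=\sum_{j\in R}S^j_t(\theta)+\sum_{j\notin R}S^j_{t_1}(\theta).
\]
Both $B$ and $w$ vanish outside $\supp\psi$, and $|S|=O(t)$. So replacing $\tilde m$ by $m^i_t$ changes the left side by $O(t^{-2})$. After this replacement, the term with $w$ is $O(t^{-1/2})$. The scores of the agents outside $R$ contribute $O(t^{-1/2}t_1^{1/2})=o(1)$. What remains is $t[\eta^i_t,\xi^R_t]$, which proves the first claim. The second follows by expanding $[\eta^i_t-\xi^R_t,\eta^i_t-\xi^R_t]\succeq0$.
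\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cluster}]
Let $\Theta^\circ$ be the set of interior states at which every agent is responsive or inert. It is open and has full measure. On it, $H_i$ is continuous and bounded by the Lipschitz constant of $\nabla\Phi_i$.

By Lemma~\ref{lem:moments} and Taylor's theorem, $tD_i(\theta,m^i_t)-\frac t2\,\eta^i_t\cdot H_i(\theta)\eta^i_t$ tends to zero in probability. It is bounded in $L^2$, and so tends to zero in $L^1$. By Lemma~\ref{lem:myopic},
\begin{equation}\label{eq:loss}
tL^i_t=\tfrac t2\,\E[\eta^i_t\cdot H_i(\theta)\eta^i_t]+o(1).
\end{equation}

Every sufficiently small closed ball around a point of $\Theta^\circ$ has the property that each agent is responsive on it or inert on it. On such a ball the sets $C_i$ and $R_i$ are constant. Fix $\eps>0$. By Vitali's covering theorem and the continuity of $H_i$, we can find finitely many disjoint balls $U_k$ of this kind, test pairs $(U_k,\psi_k)$, and positive semidefinite matrices $M_k$ such that
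\[
\Big\|H_i(\theta)-\sum_k\psi_k(\theta)M_k\Big\|_2\le\eps,
\]
with $M_k=0$ when $i$ is inert on $U_k$. By Lemma~\ref{lem:moments}, replacing $H_i$ by this sum changes \eqref{eq:loss} by at most $K\eps$, where $K$ does not depend on the balls. The same is true of the two bounds in Theorem~\ref{thm:cluster}.

On a ball where $i$ is responsive, Lemma~\ref{lem:upper} applies with $C=C_i$, and $\eps_T\to0$ by transparency. Lemma~\ref{lem:lower} applies with $R=R_i$, because a responsive agent who is observed by a member of $R_i$ belongs to $R_i$. Multiply the two matrix inequalities by $M_k$, take traces and sum over $k$. Letting $t\to\infty$ and then $\eps\to0$ proves Theorem~\ref{thm:cluster}.

Under the hypotheses of Theorem~\ref{thm:main}, $C_i=R_i=N$ wherever $i$ is responsive, and $H_i=0$ almost everywhere else.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Take the trace in Lemma~\ref{lem:upper}, with $U=\Theta$, $\psi\equiv1$ and $C=N$.
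\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}(i)]
Let $\Lambda=\frac1n\sum_i\sum_{t\le T}L^i_t$. Let $W$ consist of $\theta$ and all observed parts of menus through period $T$. Let $\mathbf s$ and $\mathbf a$ be all signals and all actions through $T$. Define
\[
y^j_\tau=\E[\ell_j(s^j_\tau,\theta)\mid W,\mathbf a],\qquad Y^j_t=\sum_{\tau\le t}y^j_\tau,\qquad J_t=t+\sum_j\E|Y^j_t|^2 .
\]

\emph{Step 1: information requires losses.} Fix $i$ and $t$. Write $\bar u(a)=(x^i_t(a)\cdot\theta-\bar c^i_t(a))/\sigma$, and let $p^i_t(a)$ be the distribution proportional to $e^{\bar u(a)}$. Condition on all primitive random variables except $\zeta^i_t$, and let $q^i_t$ be the conditional distribution of $a^i_t$. For any vector $v$ we have $\E\max_a(v(a)+\zeta(a))=\log\sum_ae^{v(a)}$. Taking $v=\log q^i_t$ shows that the conditional mean of $\zeta^i_t(a^i_t)$ is at most $-\sum_aq^i_t(a)\log q^i_t(a)$. So the conditional loss is at least
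\[
\sigma\Big(\log\sum_ae^{\bar u(a)}-\sum_aq^i_t(a)\bar u(a)+\sum_aq^i_t(a)\log q^i_t(a)\Big)=\sigma\,\KL(q^i_t\,\|\,p^i_t).
\]

The product of the distributions $p^i_t$ depends only on $W$. Hence the conditional mutual information $\mathsf I(\mathbf s;\mathbf a\mid W)$ is at most the expected divergence between the law of $\mathbf a$ given $(W,\mathbf s)$ and this product. Order the actions by period and then by agent. The actions that precede $a^i_t$ do not depend on $\zeta^i_t$. By the chain rule and the convexity of divergence,
\[
\mathsf I(\mathbf s;\mathbf a\mid W)\le\sum_{i,t}\E\big[\KL(q^i_t\,\|\,p^i_t)\big]\le n\Lambda/\sigma .
\]

Scores are bounded and have mean zero given $W$. So Pinsker's inequality gives $\E|y^j_\tau|^2\le K\,\mathsf I(s^j_\tau;\mathbf a\mid W)$. Signals are independent given $W$, so these mutual informations sum to at most $\mathsf I(\mathbf s;\mathbf a\mid W)$. Hardy's inequality states that $\sum_{t\le T}|Y^j_t|^2/t^2\le4\sum_{\tau\le T}|y^j_\tau|^2$. With $\Gamma=\sum_{t\le T}1/t$, we conclude that
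\begin{equation}\label{eq:J1}
\sum_{t\le T}J_t/t^2\le\Gamma+Kn\Lambda .
\end{equation}

\emph{Step 2: small losses require information.} Given $W$, the agents' private variables (signals, shocks and randomization) are independent across agents. A given action history occurs exactly when each agent's private variables lie in a set determined by that history and $W$. So they remain independent across agents given $(W,\mathbf a)$. This has two consequences. First, for $j\ne k$,
\[
\E[Y^j_t\cdot Y^k_t]=\E[S^j_t(\theta)\cdot S^k_t(\theta)]=0.
\]
Second, $\eta^i_t$ is a function of $(W,\mathbf a)$ and $i$'s private variables. So for $j\ne i$ we may replace $S^j_t(\theta)$ by $Y^j_t$ in $\E[\psi(\theta)\eta^i_t\cdot S^j_t(\theta)]$.

Fix a nonzero smooth $\psi\ge0$ supported in the interior of $\Theta$. The trace of \eqref{eq:parts} with $B=\psi\,\Id$ gives
\[
d\,\E[\psi]=\E\Big[\eta^i_t\cdot\Big(\psi S^i_t(\theta)+\psi\sum_{j\ne i}Y^j_t+w\Big)\Big]\le K\|\eta^i_t\|_2\sqrt{J_t}.
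\]
No action does better than the myopic one, and $\Phi$ is strongly convex. So $L^i_t\ge\E[D(\theta,m^i_t)]\ge\kappa\|\eta^i_t\|_2^2\ge\kappa/J_t$. Hence
\begin{equation}\label{eq:J2}
\sum_{t\le T}1/J_t\le K\Lambda .
\end{equation}
By Cauchy--Schwarz, \eqref{eq:J1} and \eqref{eq:J2} give $\Gamma^2\le K\Lambda(\Gamma+n\Lambda)$. Thus $\Lambda\ge\kappa\Gamma/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}(ii)]
We first record an estimate that holds on any network. Let
\[
X^j_t=\frac1t\sum_{\tau\le t}x^j_\tau(a^j_\tau)-\nabla\Phi(\theta).
\]
The terms $x^j_\tau(a^j_\tau)-\E[x^j_\tau(a^j_\tau)\mid\F^j_\tau]$ are bounded martingale differences, also conditionally on $\theta$. By Lemma~\ref{lem:myopic}, $\E[x^j_\tau(a^j_\tau)\mid\F^j_\tau]$ is within $KV^j_\tau$ of $\nabla\Phi(m^j_\tau)$. Azuma's inequality and Lemma~\ref{lem:moments} then give
\begin{equation}\label{eq:X}
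\|X^j_t\|_p\le K_pt^{-1/2}.
\end{equation}
By strong convexity, anyone who observes $\nabla\Phi(\theta)+X$ can estimate $\theta$ to within $K|X|$. She chooses the state whose gradient is closest to the observation.

Now let $k=\lceil\sqrt n\rceil$ agents, the \emph{sources}, observe only themselves. Let every other agent observe herself and the sources. For a source $j$, apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $C=R=\{j\}$ and $U=\Theta$. They give $t\|\eta^j_t-\xi^{\{j\}}_t\|_\psi^2\to0$ for every $\psi$ supported in the interior of $\Theta$. By the fourth moment bounds, this extends to $\psi\equiv1$. Since $\E[\xi^{\{j\}}_t\mid\theta]=0$, we get $\|\E[\eta^j_t\mid\theta]\|_2=o(t^{-1/2})$. Expanding $\nabla\Phi(m^j_\tau)$ around $\theta$,
\[
\|\E[X^j_t\mid\theta]\|_2\le\frac Kt\sum_{\tau\le t}\Big(\|\E[\eta^j_\tau\mid\theta]\|_2+\frac1\tau\Big)=o(t^{-1/2}).
\]

The sources are independent given $\theta$. So the average of their $X^j_t$ has second moment at most $K/(kt)+o(1/t)$. Every other agent can estimate $\theta$ with a mean squared error of this order in period $t+1$, and her posterior mean does at least as well. By Lemma~\ref{lem:myopic}, her loss is at most $K/(kt)+o(1/t)$. The loss of a source is at most $K/t$. The average loss is therefore at most $K(k/n+1/k)/t+o(1/t)$.
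\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}(iii)]
Let $m_t$ be the mean of $\theta$ given all actions and observed parts of menus before period $t$. Every agent knows $m_t$. Let
\[
P_t=\E|m_t-\theta|^2,\qquad\Delta_t=\frac1n\sum_j\E|m^j_t-m_t|^2 .
\]
By \eqref{eq:X} and the argument of Lemma~\ref{lem:moments}, $\|m_t-\theta\|_4\le Kt^{-1/2}$. Assume that $t\ge n$.

\emph{Step 1: disagreement produces public information.} Let $G=\sum_j(x^j_t(a^j_t)-\nabla\Phi(m_t))$. Condition on the state and on everything that precedes the period-$t$ menus. The terms of $G$ are then independent and bounded, and their means are within $KV^j_t$ of $\nabla\Phi(m^j_t)-\nabla\Phi(m_t)$. So $\E|G|^2\le K(n+n^2/t)\le Kn$. Conditioning the $j$th term on $\F^j_t$,
\[
\E[(\theta-m_t)\cdot G]\ge\sum_j\E\big[(m^j_t-m_t)\cdot(\nabla\Phi(m^j_t)-\nabla\Phi(m_t))\big]-Knt^{-3/2}.
\]
The sum is at least $\kappa n\Delta_t$. Since $G$ is public in period $t+1$, the left side equals $\E[(m_{t+1}-m_t)\cdot G]$. By Cauchy--Schwarz,
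\begin{equation}\label{eq:pub1}
\kappa\Delta_t-Kt^{-3/2}\le K\sqrt{(P_t-P_{t+1})/n}.
\end{equation}

\emph{Step 2: poor public information produces disagreement.} Agent $j$ knows $G^j=S^j_t(m_t)/t$, so
\[
\E[(\theta-m_t)\cdot G^j]=\E[(m^j_t-m_t)\cdot G^j].
\]
Average over $j$ and apply \eqref{eq:taylor} to both sides. The average of the $S^j_t(\theta)/t$ has $L^2$ norm at most $K/\sqrt{nt}$. We obtain
\begin{equation}\label{eq:pub2}
\kappa P_t-K\sqrt{P_t/(nt)}-Kt^{-3/2}\le K\sqrt{\Delta_t/t}.
\end{equation}

\emph{Step 3.} Let $M$ be a large constant, independent of $n$. Suppose that $t$ is large, depending on $n$, and that $P_t\ge M/(n^{1/3}t)$. Then \eqref{eq:pub2} gives $\Delta_t\ge\kappa tP_t^2$. This dominates $t^{-3/2}$, so \eqref{eq:pub1} gives $P_t-P_{t+1}\ge\kappa nt^2P_t^4$. By convexity,
\[
P_{t+1}^{-3}-P_t^{-3}\ge3(P_t-P_{t+1})P_t^{-4}\ge\kappa nt^2 .
\]
Now let $T$ be large. If $P_t<M/(n^{1/3}t)$ for some $t\in[T/2,T]$, then $P_T\le P_t\le2M/(n^{1/3}T)$. Otherwise, summing the last display gives $P_T^{-3}\ge\kappa nT^3$. In both cases $P_T\le K/(n^{1/3}T)$. By Lemma~\ref{lem:myopic}, $L^i_T\le KP_T+K/T^2$, which proves the claim.
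\end{proof}

\section{Unknown Networks}\label{app:unknown}

Huang, Strack and Tamuz (2024) raise the question of networks that are random and only partly known to the agents. For undirected networks, efficiency survives.

\begin{proposition}
Theorem~\ref{thm:main} holds if the network is random, independent of the other primitives, almost surely undirected and connected, and each agent is told only who her own neighbors are.
\end{proposition}

\begin{proof}
The proofs of Lemmas~\ref{lem:moments} and~\ref{lem:myopic}, of Step 1 of Lemma~\ref{lem:imitation}, and of Lemma~\ref{lem:lower} with $R=N$ do not use knowledge of the network.

Let $1_{ij}$ be the indicator that $i$ and $j$ are linked. Both of them know $1_{ij}$ and $1_{ij}h_t$. So Step 2 of Lemma~\ref{lem:imitation} goes through with every vector multiplied by $1_{ij}$. Adding the resulting inequality to the one with $i$ and $j$ exchanged gives
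\[
\|1_{ij}(m^i_t-m^j_t)\|_\psi^2\le\beta^i_t+\beta^j_t .
\]
Since the network is connected, $|m^i_t-m^j_t|^2\le n\sum_{k,l}1_{kl}|m^k_t-m^l_t|^2$ for all $i$ and $j$. This yields \eqref{eq:agree} for $C=N$, with a larger power of $n$. The rest of the proof is unchanged.
\end{proof}

\end{document}
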